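\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\CCost}{C-Cost}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bv}{\mathbf v}
\newcommand{\mR}{\mu_{\RR}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
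\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{step}{Step}
\newtheorem*{rmq}{Remark}

\title{On the topological rank of full groups\\ relative to a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\RR$ be an aperiodic pmp equivalence relation, ergodic or not, and let $\Lambda$ be any countable subgroup of its full group. We compute the number of elements that must be added to $\Lambda$ in order to generate a dense subgroup, in terms of the cost of $\RR$ relative to the orbits of $\Lambda$. When $\Lambda$ is trivial, this is Le Maître's formula for the topological rank. We then show that topologically generating tuples, whenever they exist, are generic among the tuples which generate $\RR$ together with $\Lambda$. This answers a question of Carderi, Gaboriau and Le Maître. As a consequence, every aperiodic transformation belongs to a pair of topological generators of its own full group, which answers a question of Le Maître, and the full group of an ergodic relation of cost one is topologically $\frac32$-generated. We also obtain that high transitivity is generic in the lean aperiodic model of Eisenmann and Glasner, with no assumption on the cost.
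\end{abstract}

\tableofcontents

\section{Introduction}

A probability measure-preserving (pmp) action of a countable group $\Gamma$ on a standard probability space $(X,\mu)$ divides the space into orbits. Orbit equivalence theory retains only this partition, that is, the \textbf{pmp equivalence relation} $\RR_\Gamma$. There are two natural ways of asking how many generators such a relation $\RR$ needs.

The first is the \textbf{cost}, introduced by Levitt \cite{Lev} and developed by Gaboriau \cite{Gab}. It is the infimum of the measures of the sets of edges which connect the classes of $\RR$. The second goes through Dye's \textbf{full group} $[\RR]$, which consists of the measure-preserving bijections sending every point into its own class. This is a Polish group for the uniform metric $d_u(T,U)=\mu(\{x: Tx\neq Ux\})$, so it has a \textbf{topological rank} $t([\RR])$, the least number of generators of a dense subgroup.

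After work of Kittrell and Tsankov \cite{KT} and of Matui \cite{Mat}, Le Maître found the exact relationship between these two numbers, first for ergodic relations \cite{LM14} and then for all \textbf{aperiodic} ones, that is, those whose classes are infinite. The conditional cost $\CCost(\RR)$ below is the function giving the cost of each ergodic component.

\begin{thm}[{Le Maître \cite[Thm.~1.4]{LM16}}]\label{lm}
If $\RR$ is an aperiodic pmp equivalence relation, then $t([\RR])=\esssup_{x\in X}\lfloor\CCost(\RR)(x)\rfloor+1$.
\end{thm}

This was later refined for ergodic relations of cost less than $r$. Le Maître showed that $[\RR]$ contains a dense free subgroup of rank $r$, and pointed out that his argument adapts to the non-ergodic case \cite{LM18}. Carderi, Gaboriau and Le Maître showed that its action can be made totipotent \cite{CGLM}. In all these results the generators are chosen with care, starting from an odometer. Here we allow an arbitrary set of generators to be imposed in advance, and we show that the remaining ones can be found near any tuple which produces the right orbits.

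\subsection{Relative topological rank for full groups}

Given a countable subgroup $\Lambda\leq[\RR]$, its \textbf{relative topological rank} $t([\RR]\mid\Lambda)$ is the least number of elements which generate, together with $\Lambda$, a dense subgroup of $[\RR]$. Since $[\RR]$ is separable, nothing is lost by taking $\Lambda$ countable. The \textbf{relative conditional cost} $\CCost(\RR\mid\RR_\Lambda)$ is, on each ergodic component, the infimum of the measures of the sets of edges that must be added to $\RR_\Lambda$ in order to generate $\RR$ (Definition \ref{dfcost}). Our main result is the following.

\begin{thm}\label{main}
Let $\RR$ be an aperiodic pmp equivalence relation, and let $\Lambda$ be a countable subgroup of $[\RR]$ which is not dense. Then
$$t([\RR]\mid\Lambda)=\esssup_{x\in X}\lfloor\CCost(\RR\mid\RR_\Lambda)(x)\rfloor+1.$$
\end{thm}

Theorem \ref{lm} is the case $\Lambda=\{1\}$. Observe that the right-hand side depends only on the orbits of $\Lambda$, and not on its algebraic structure or on its closure.

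\subsection{Generic topological generators}

For an integer $r\geq1$, consider the sets
\begin{align*}
\Gen_r(\Lambda)&=\{\bU=(U_1,\dots,U_r)\in[\RR]^r:\ \RR_{\la\Lambda,\bU\ra}=\RR\},\\
\Top_r(\Lambda)&=\{\bU=(U_1,\dots,U_r)\in[\RR]^r:\ \overline{\la\Lambda,\bU\ra}=[\RR]\}.
\end{align*}
Both are $G_\delta$ sets, hence Polish spaces, and $\Top_r(\Lambda)\subseteq\Gen_r(\Lambda)$. For trivial $\Lambda$, the space $\Gen_r(\Lambda)$ was considered by Bowen \cite{Bow}. Theorem \ref{main} follows from a more precise statement.

\begin{thm}\label{generic}
Let $\RR$ be an aperiodic pmp equivalence relation, let $\Lambda\leq[\RR]$ be countable and let $r\geq 1$. Then the following are equivalent.
\begin{enumerate}[(1)]
\item $\CCost(\RR\mid\RR_\Lambda)<r$ almost everywhere.
\item $\Top_r(\Lambda)$ is non-empty.
\item $\Top_r(\Lambda)$ is non-empty and is a dense $G_\delta$ in $\Gen_r(\Lambda)$.
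\end{enumerate}
\end{thm}

For $\RR$ ergodic and $\Lambda$ trivial, the implication (1)$\Rightarrow$(3) is a positive answer to the question which ends the introduction of \cite{CGLM}. If we do not insist on generating the ambient relation, no assumption on the cost is needed.

\begin{thm}\label{full}
Let $\RR$ be a pmp equivalence relation, let $\Lambda\leq[\RR]$ be a countable subgroup with infinite orbits, and let $r\geq1$.
\begin{enumerate}[(1)]
\item The set of tuples $\bU$ such that $\overline{\la\Lambda,\bU\ra}=[\RR_{\la\Lambda,\bU\ra}]$ is a dense $G_\delta$ in $[\RR]^r$.
\item $\Top_r(\Lambda)$ is dense in $[\RR]^r$ iff $\CCost(\RR\mid\RR_\Lambda)=0$.
\end{enumerate}
\end{thm}

Eisenmann and Glasner \cite{EG} call \textbf{lean aperiodic model} the space of tuples in $[\RR]^r$, $r\geq2$, whose first element is aperiodic. They left open whether a generic such tuple acts highly transitively on almost all of its orbits. This was known for relations of cost one \cite{EG,LM16}, and Theorem \ref{full} gives it in general (Corollary \ref{ht}).

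\subsection{Prescribing one generator}

For $T\in[\RR]$, let $h_T(x)$ be the inverse of the cardinality of the $T$-orbit of $x$, with $1/\infty=0$. Let $\mathbb E_\RR$ be the conditional expectation onto the $\RR$-invariant functions.

\begin{cor}\label{one}
Let $\RR$ be an aperiodic pmp equivalence relation, let $T\in[\RR]$ and let $r\geq1$. There are $U_1,\dots,U_r\in[\RR]$ such that $\la T,U_1,\dots,U_r\ra$ is dense iff
$$\CCost(\RR)+\mathbb E_\RR(h_T)<r+1\quad\text{almost everywhere.}$$
Moreover, the following hold.
\begin{enumerate}[(1)]
\item If $t([\RR])$ is finite, every aperiodic element of $[\RR]$ belongs to a family of $t([\RR])$ topological generators.
\item If $\RR$ has cost one and $T\in[\RR]$ is aperiodic, the set of $U$ such that $\la T,U\ra$ is a dense free subgroup of rank $2$ is a dense $G_\delta$ in $[\RR]$.
\item If $\RR$ is ergodic, then $\RR$ has cost one iff every non-trivial element of $[\RR]$ belongs to a pair of topological generators.
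\end{enumerate}
\end{cor}

Applied to $\RR=\RR_T$, item (2) answers both parts of \cite[Question~1.9]{LM16}. Le Maître had proved it for rank one transformations, and for a generic $T$ \cite[Thm.~1.7]{LM16}, while the case of a Bernoulli shift remained open. Glasner, Hartnick and Lederle recently proved the analogous density statement for ergodic transformations of type $\mathrm{II}_\infty$ and $\mathrm{III}$, leaving open the type $\mathrm{II}_1$ case treated here \cite{GHL}. Item (3) is a measurable counterpart of the $\frac32$-generation of finite simple groups, due to Guralnick and Kantor \cite{GK}.

\subsection{Dense free products in full groups}

Let $\F_r$ be the free group of rank $r$. Following \cite{CGLM}, an action of $\F_r$ with infinite orbits is \textbf{totipotent} if the conjugacy class of almost every stabilizer is dense in the space of infinite index subgroups of $\F_r$.

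\begin{thm}\label{free}
Suppose that the equivalent conditions of Theorem \ref{generic} hold.
\begin{enumerate}[(1)]
\item If $\RR$ is ergodic, or if $\Lambda$ is trivial or infinite cyclic, then for a dense $G_\delta$ set of $\bU\in\Gen_r(\Lambda)$ the natural morphism $\Lambda*\F_r\to[\RR]$ is injective and has dense image.
\item If $\Lambda$ is trivial, then a generic $\bU\in\Gen_r(\Lambda)$ defines a totipotent action.
\end{enumerate}
\end{thm}

So the dense free subgroups constructed in \cite{LM18,CGLM} reflect the generic behaviour, whether or not $\RR$ is ergodic.

Let us outline the proof of Theorem \ref{generic}. The cost assumption forces every tuple in $\Gen_r(\Lambda)$ to have redundant edges (Section \ref{seccost}). We spend these edges to give $U_1$ some fixed points, and we then spend the fixed points to give it finite order, never changing the orbits of the whole group (Section \ref{secsurgery}). Finally we hide cycles of new prime lengths inside $U_1$, from which the whole full group can be recovered (Section \ref{secdense}). This last part uses two ideas of Le Maître \cite{LM14,LM16}: disjointly supported elements of coprime orders can be extracted from their product, and a small full group can be propagated along a cycle by conjugation. Its conclusion is close in spirit to the study of invariant partitions in \cite{CGLM}. Of Theorem \ref{lm}, we use only the hyperfinite case.

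\subsection{Notations and preliminaries}

Null sets are neglected, and all sets and maps are Borel. Inequalities between functions, \emph{including strict ones}, are meant almost everywhere. We write $\Fix T$ for the complement of the support $\supp T$. A $p$\textbf{-cycle} is a transformation whose orbits have cardinality $1$ or $p$. To \textbf{insert} a fixed point $y$ of $U$ after a point $x$ means to redefine $U$ by $x\mapsto y\mapsto Ux$.

The pseudo full group $[[\RR]]$ consists of the partial bijections whose graph lies in $\RR$; they all preserve $\mu$. A \textbf{graphing} $\Phi$ is a countable family of elements of $[[\RR]]$. It generates a relation $\RR_\Phi$, and its cost is $\sum_{\varphi\in\Phi}\mu(\dom\varphi)$. The join of relations is denoted by $\vee$. A relation on a subset of $X$ is extended by equality when we take joins or full groups. A \textbf{complete section} is a set which meets almost every class. We will use the following results.

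\begin{thm}[{\cite[Thm.~4.7]{KT}}]\label{kt}
If a pmp equivalence relation $\RR$ is the join of countably many subrelations $\RR_n$, then $\bigcup_n[\RR_n]$ generates a dense subgroup of $[\RR]$.
\end{thm}

\begin{thm}[{\cite[Thm.~4.1]{LM16}, see also \cite{Mat,Mar}}]\label{hyp}
The full group of an aperiodic hyperfinite pmp equivalence relation has two topological generators.
\end{thm}

\begin{thm}[\cite{Ryz}]\label{ryz}
Every element of a full group is a product of at most three involutions of that full group.
\end{thm}

\begin{thm}[{\cite[II.6, IV.1 and IV.15]{Gab}}]\label{gab}
Let $\RR$ be a pmp equivalence relation.
\begin{enumerate}[(a)]
\item If $Z$ is a complete section, then $\Cost(\RR)=\Cost(\RR_{\restriction Z})+\mu(X\setminus Z)$, where the measure on $Z$ is not normalized.
\item If $\RR$ is generated by a graphing without cycles, this graphing attains the cost of $\RR$.
\item If $\RR$ is the free product of two subrelations of finite cost, its cost is the sum of their costs.
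\end{enumerate}
\end{thm}

From now on, $\RR$ is an aperiodic pmp equivalence relation and $\Lambda$ is a countable subgroup of $[\RR]$. ``Invariant'' means $\RR$-invariant unless we say otherwise.

\section{Conditional measure and relative cost}\label{seccost}

\subsection{Conditional measure}

The \textbf{conditional measure} of a set $A$ is $\mR(A)=\mathbb E_\RR(\chi_A)$. It is preserved by $[[\RR]]$, and $A$ is a complete section iff $\mR(A)>0$. Because $\RR$ is aperiodic and pmp, a given set meets almost every class in either no point or infinitely many points. The next facts go back to Dye \cite{Dye}.

\begin{prop}[{\cite[Sect.~2]{LM16}}]\label{dye}\leavevmode
\begin{enumerate}[(a)]
\item If $f$ is an invariant function with $0\leq f\leq\mR(A)$, there is $B\subseteq A$ with $\mR(B)=f$.
\item If $\mR(A)=\mR(B)$, some element of $[[\RR]]$ maps $A$ onto $B$. This does not require aperiodicity.
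\item Some aperiodic $T\in[\RR]$ has the same invariant sets as $\RR$.
\end{enumerate}
\end{prop}

In particular, $A$ can be injected into $B$ by an element of $[[\RR]]$ as soon as $\mR(A)\leq\mR(B)$, and every set is the support of a $p$-cycle in $[\RR]$, for any $p\geq2$. We also note the following fact: if $Z$ is a complete section for a subrelation $\cS$, and if $\cS_{\restriction Z}$ has the same invariant sets as $\RR_{\restriction Z}$, then $\cS$ has the same invariant sets as $\RR$.

\begin{lem}\label{windows}
Let $A$ be a complete section and let $f>0$ be invariant. For $x\in A$, let $K(x)$ be a finite subset of the class of $x$ which contains $x$. Then there is a complete section $A'\subseteq A$ such that the sets $K(x)$, $x\in A'$, are pairwise disjoint and their union has conditional measure at most $f$.
\end{lem}
\begin{proof}
By exhaustion over invariant sets, it is enough to find a non-null $A'$ with the last two properties. Since $\RR$ is induced by a countable subgroup of $[\RR]$, we can shrink $A$ to a non-null set on which $K(x)$ consists of the distinct points $g_1x,\dots,g_kx$, for fixed $g_i\in[\RR]$. We shrink it further so that the sets $g_iA$ are disjoint, and we take $A'\subseteq A$ with $\mR(A')=\min(\mR(A),f/k)$.
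\end{proof}

\subsection{Relative conditional cost}

For a graphing $\Phi$, put $\CCost(\Phi)=\sum_{\varphi\in\Phi}\mR(\dom\varphi)$.

\begin{df}\label{dfcost}
Let $\cS$ be a subrelation of $\RR$. We define $\CCost(\RR\mid\cS)$ as the essential infimum of the functions $\CCost(\Phi)$, over all graphings $\Phi$ such that $\cS\vee\RR_\Phi=\RR$.
\end{df}

This is the obvious relative version of the conditional cost $\CCost(\RR)$ of \cite{LM16}, which is obtained when $\cS$ is equality. Graphings can be glued along countable invariant partitions. So for every invariant $f>\CCost(\RR\mid\cS)$, there is a graphing $\Phi$ as in the definition with $\CCost(\Phi)<f$. It follows that the integral of $\CCost(\RR\mid\cS)$ over an invariant set $A$ is the infimum of the costs of the graphings which generate $\RR_{\restriction A}$ together with $\cS_{\restriction A}$.

\begin{lem}\label{transport}
Let $\cS\subseteq\RR$ have the same invariant sets as $\RR$, let $B_1,\dots,B_r\subseteq X$, and let $\Phi$ be a graphing with $\CCost(\Phi)\leq\sum_i\mR(B_i)$. Then there are $W_1,\dots,W_r\in[\RR]$ with $\supp W_i\subseteq B_i$ and $\cS\vee\RR_{\la W_1,\dots,W_r\ra}=\cS\vee\RR_\Phi$.
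\end{lem}
\begin{proof}
After cutting its elements into pieces, we can split $\Phi$ into graphings $\Phi_i$ with $\CCost(\Phi_i)\leq\mR(B_i)$. For each $i$, choose disjoint sets $B_\varphi\subseteq B_i$, $\varphi\in\Phi_i$, with $\mR(B_\varphi)=\mR(\dom\varphi)$. Since $\mu_\cS=\mR$, there are bijections $\alpha:B_\varphi\to\dom\varphi$ and $\beta:\rng\varphi\to B_\varphi$ in $[[\cS]]$. Let $W_i$ be equal to $\beta\varphi\alpha$ on each $B_\varphi$ and to the identity elsewhere.
\end{proof}

\begin{prop}\label{nonempty}
If $\CCost(\RR\mid\RR_\Lambda)<r$, then $\Gen_r(\Lambda)$ is non-empty.
\end{prop}
\begin{proof}
We adapt Gaboriau's induction procedure. Put $\cS=\RR_\Lambda$, and choose $\Phi$ with $\cS\vee\RR_\Phi=\RR$ and $\CCost(\Phi)<r$. Apply Proposition \ref{dye}(a) both to $\RR$ and to the aperiodic part of $\cS$. This gives a set $Z$ which meets every $\RR$-class and every infinite $\cS$-class, and satisfies $\mR(Z)\leq r-\CCost(\Phi)$. The $\cS$-classes which miss $Z$ are finite, so they have a transversal $D$.

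In each $\RR$-class, $\Phi$ defines a connected graph on the set of $\cS$-classes. For every $d\in D$, select an edge of $\Phi$ joining $[d]_\cS$ to an $\cS$-class which is strictly closer to the set of $\cS$-classes meeting $Z$. Distinct points select distinct edges, so the selected edges form a graphing $\Phi_0$ with $\CCost(\Phi_0)=\mR(D)$. Let $\Phi_1$ consist of the other edges of $\Phi$.

Following the selected edges from $[d]_\cS$, we reach an $\cS$-class which meets $Z$. Choose a point $\rho(d)\in Z$ in that class. The fibers of $\rho$ are finite, since $\int_Z|\rho\inv(z)|\,d\mu=\mu(D)$. Take an element of $[\RR_{\restriction Z}]$ with the same invariant sets as $\RR_{\restriction Z}$, and insert the points of $\rho\inv(z)$ after $z$, for every $z\in Z$. We get $T\in[\RR]$ supported in $D\cup Z$. The relation $\cS\vee\RR_T$ contains $\RR_{\Phi_0}$ and has the same invariant sets as $\RR$. Moreover
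$$\CCost(\Phi_1)=\CCost(\Phi)-\mR(D)\leq r-\mR(D\cup Z).$$
Apply Lemma \ref{transport} to $\cS\vee\RR_T$ and $\Phi_1$, with $B_1=X\setminus(D\cup Z)$ and $B_i=X$ for $i\geq2$. Then $(TW_1,W_2,\dots,W_r)\in\Gen_r(\Lambda)$.
\end{proof}

The next lemma is a form of \cite[Lem.~III.5]{Gab}.

\begin{lem}\label{cyclic}
For every $T\in[\RR]$, we have $\CCost(\RR\mid\RR_T)=\CCost(\RR)-1+\mathbb E_\RR(h_T)$.
\end{lem}
\begin{proof}
It suffices to compare the integrals over every invariant set, and by restriction we may take this set to be $X$. Removing one edge from each finite $T$-orbit leaves a graphing of $\RR_T$ of cost $1-\int h_T$, which gives the inequality $\geq$. Conversely, for $\epsilon>0$ there is a set $Z$ meeting every $T$-orbit with $\mu(Z)\leq\int h_T+\epsilon$. Any graphing generating $\RR_{\restriction Z}$ generates $\RR$ together with $T$, so Theorem \ref{gab}(a) gives the inequality $\leq$.
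\end{proof}

\subsection{Redundant edges}

Let $\Omega$ be an $\RR$-class and let $\bv=(v_1,\dots,v_r)$ be permutations of $\Omega$, for instance the restrictions of a tuple $\bU\in[\RR]^r$. For $x\in\Omega$ and $1\leq i\leq r$, the \textbf{edge} $(x,i)$ goes from its source $x$ to $v_ix$. A \textbf{path} is a finite sequence of steps, each of which either crosses an edge, in one direction or the other, or moves within a $\Lambda$-orbit. The connected components of this graph are the orbits of $\la\Lambda,\bv\ra$.

Let $u_1,\dots,u_r$ be a basis of $\F_r$. A \textbf{word} $w$ is a product of letters from $\Lambda\cup\{u_i^{\pm1}\}$, and $w(\bv)$ is its value when $u_i$ is replaced by $v_i$. Reading a word from a point gives a path, and every path arises in this way.

\begin{df}
A \textbf{bypass} for an edge is a path which joins its endpoints and does not use it. An edge is \textbf{redundant} if it has a bypass; for instance, loops are redundant. A tuple $\bU\in\Gen_r(\Lambda)$ is \textbf{non-free over $\Lambda$} if almost every class contains a redundant edge.
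\end{df}

\begin{prop}\label{nonfree}
Let $\bU\in\Gen_r(\Lambda)$. Then $\bU$ is non-free over $\Lambda$ iff $\CCost(\RR\mid\RR_\Lambda)<r$. These conditions hold whenever $\bU\in\Top_r(\Lambda)$.
\end{prop}
\begin{proof}
Suppose that $\bU$ is non-free over $\Lambda$. For $x$ in a complete section, choose a redundant edge with source $x$, and let $K(x)$ be the vertex set of a bypass. Let $A'$ be given by Lemma \ref{windows}. Deleting the chosen edges with source in $A'$ destroys none of their bypasses. So the remaining edges still generate $\RR$ together with $\RR_\Lambda$, and $\CCost(\RR\mid\RR_\Lambda)\leq r-\mR(A')<r$.

For the other two statements, suppose that $\bU$ is not non-free over $\Lambda$. Restricting to an invariant set, we may assume that no edge at all is redundant. We must contradict both $\CCost(\RR\mid\RR_\Lambda)<r$ and $\bU\in\Top_r(\Lambda)$.

Assume that $\RR_\Lambda\vee\RR_\Phi=\RR$ with $\Cost(\Phi)<r$. Collapsing the $\Lambda$-orbits turns the graph on each class into a tree. So $\bU$ is a graphing without cycles, and $\RR$ is the free product of $\RR_\Lambda$ and $\RR_{\la\bU\ra}$. Enumerate $\Lambda$, let $\cS_n$ be generated by its first $n$ elements, and put $\RR_n=\cS_n\vee\RR_{\la\bU\ra}$. Let $\Phi_n$ consist of the edges of $\Phi$ which lie in $\RR_n$. The relations $\cS_n\vee\RR_{\Phi_n}$ increase to $\RR$, so the measure $\epsilon_n$ of the set of edges of $\bU$ which they do not contain tends to $0$. By Theorem \ref{gab},
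$$\Cost(\cS_n)+r=\Cost(\RR_n)\leq\Cost(\cS_n)+\Cost(\Phi)+\epsilon_n,$$
which is absurd for large $n$.

Assume now that $\bU\in\Top_r(\Lambda)$. As $U_1$ has no fixed point, there is an involution $g\in[\RR]$ which equals $U_1$ on a non-null set and the identity on a non-null set. Approximating $g$, we find a word $w$ and points $x,y$ with $w(\bU)x=U_1x$ and $w(\bU)y=y$. Both $u_1\inv w$ and $w$ thus label closed paths, and for one of them the sum of the exponents of the letters $u_i$ is non-zero. This closed path crosses some edge more often in one direction than in the other. Such an edge cannot separate its endpoints, so it is redundant, a contradiction.
\end{proof}

\section{Perturbations which preserve the orbits}\label{secsurgery}

\subsection{Finite surgeries}

In this subsection, we fix a tuple $\bU\in\Gen_r(\Lambda)$ which is non-free over $\Lambda$. A \textbf{surgery} on a class $\Omega$ is a tuple $\bv$ of permutations of $\Omega$ which agrees with $\bU$ outside a finite set. It is \textbf{transitive} if $\la\Lambda,\bv\ra$ is transitive on $\Omega$. Any finite partial injections of $\Omega$ can be extended to a surgery.

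Call $j\in\{1,\dots,r\}$ a \textbf{spare label} for $\Omega$ if for every finite $K\subseteq\Omega$, some edge $(a,j)$ of $\bU$ in $\Omega$ has a bypass disjoint from $K$. Almost every class has a spare label. Indeed, for a word $w$, let $A_{w,j}$ be the set of $a$ such that the path read along $w$ from $a$ is a bypass for $(a,j)$. Almost every class meets some $A_{w,j}$, and then meets it in an infinite set. The $k$th vertex of the path depends injectively on $a$, so only finitely many of these bypasses meet $K$.

We make surgeries transitive by the usual switching of two edges.

\begin{lem}\label{switch}
Let $j$ be a spare label for $\Omega$, let $\bv$ be a surgery on $\Omega$, and let $P$ be a finite set of edges. Suppose that every orbit of $\la\Lambda,\bv\ra$ contains a point $b$ with $(b,j)\notin P$. Then there is a transitive surgery $\bv'$ such that $v_i'x=v_ix$ for all $(x,i)\in P$.
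\end{lem}
\begin{proof}
The graph of $\bv$ is obtained from a connected graph by changing finitely many edges, so it has finitely many components. Suppose that it has at least two. Choose an edge $(a,j)$ of $\bU$ with a bypass which avoids the sources of the edges in $P$ and the points where $\bv$ and $\bU$ differ. Then $(a,j)\notin P$, and it is a redundant edge of $\bv$. Choose $b$ in another component with $(b,j)\notin P$, and exchange the values $v_ja$ and $v_jb$.

The component of $a$ stays connected when $(a,j)$ is deleted. When $(b,j)$ is deleted, every point in the component of $b$ stays connected to $b$ or to the old value $v_jb$. The two new edges attach both of these points to the component of $a$. So two components have merged and the others are unchanged. The hypothesis still holds, and we conclude by induction.
\end{proof}

A \textbf{pattern} is a pair $(I,O)$ of finite sets of words. A point $y$ \textbf{realizes} it for a tuple $\bv$ if $w(\bv)y=y$ for all $w\in I$ and $w(\bv)y\neq y$ for all $w\in O$.

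\begin{lem}\label{pattern}
Fix a pattern and an invariant set $X_0$. Suppose that almost every class in $X_0$ has a transitive surgery for which some point realizes the pattern. Then $\bU$ is a limit of tuples $\bV\in\Gen_r(\Lambda)$ for which almost every class in $X_0$ contains a point realizing the pattern.
\end{lem}
\begin{proof}
For $x\in X_0$, choose such a surgery $\bv^x$ on the class of $x$, and a point $y$ realizing the pattern. Write $v^x_i=U_i\pi^x_i$ with $\pi^x_i$ finitely supported. Choose a finite set $K(x)$ which contains
\begin{itemize}
\item the points $x$ and $y$, and the supports of the $\pi_i^x$;
\item the paths read from $y$ along the words of the pattern, in the graph of $\bv^x$;
\item for each $i$ and each $z\in\supp\pi_i^x$, a path from $z$ to $U_iz$ in the graph of $\bv^x$.
\end{itemize}
These data are described by finitely many elements of a fixed countable group inducing $\RR$, so they can be chosen in a Borel way. Lemma \ref{windows} gives a complete section $A'$ of $X_0$ such that the sets $K(x)$, $x\in A'$, are disjoint and have an arbitrarily small union. Let $\Pi_i\in[\RR]$ be equal to $\pi^x_i$ on each of them and to the identity elsewhere, and put $V_i=U_i\Pi_i$.

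Since $V_i=v_i^x$ on $K(x)$, all the chosen paths are paths for $\bV$. So the endpoints of every edge of $\bU$ are still connected, which means that $\bV\in\Gen_r(\Lambda)$, and the pattern is realized in each $K(x)$, $x\in A'$.
\end{proof}

\begin{prop}\label{fixed}
The tuple $\bU$ is a limit of tuples $\bV\in\Gen_r(\Lambda)$ such that $\Fix V_1$ is a complete section.
\end{prop}
\begin{proof}
Let $\Omega$ be a class with a spare label $j$. If $j\neq1$, take any $x\in\Omega$. If $j=1$, take $x\in\Omega$ moved by an element of $\Lambda$ or by some $U_i$ with $i\geq 2$. Such a point exists, for otherwise $U_1$ would be transitive on the infinite set $\Omega$ and no edge $(a,1)$ would be redundant.

Let $v_1$ be obtained from $U_1$ by removing $x$ from its orbit and fixing it, and let $v_i=U_i$ for $i\geq2$. In both cases Lemma \ref{switch} applies with $P=\{(x,1)\}$. We conclude by Lemma \ref{pattern}, applied to the pattern $(\{u_1\},\emptyset)$.
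\end{proof}

\subsection{Generators of finite order}

We now take $r=1$, since the other generators can be absorbed into $\Lambda$. Rokhlin's lemma approximates $U$ by an element of finite order, but may disconnect the classes. We use the fixed points to reconnect them.

\begin{prop}\label{finiteorder}
Let $U\in\Gen_1(\Lambda)$ be such that $\Fix U$ is a complete section, and let $\epsilon>0$. Then there are $U'\in\Gen_1(\Lambda)$ with $d_u(U,U')<\epsilon$ and an invariant set $X'$ with $\mu(X')>1-\epsilon$, such that $\Fix U'$ is a complete section and $U'_{\restriction X'}$ has finite order.
\end{prop}
\begin{proof}
Split $\Fix U$ into sets $F_0,F_1,F_2$ of equal conditional measure, and fix a bijection $\psi:F_1\to F_2$ in $[[\RR]]$.

Let $n\geq2$. Among the sets of points whose $U$-orbit has at least $n$ elements, choose $B_n$ maximal such that $B_n,UB_n,\dots,U^{n-1}B_n$ are disjoint. Then $\mu(B_n)\leq1/n$. By maximality, deleting the edges with source in $B_n$ cuts the orbits with at least $n$ elements into segments of $n$ to $2n-1$ points. Each segment starts in $UB_n$ and ends in $B_n$. Closing each segment into a cycle gives $T_n\in[\RR]$, which equals $U$ outside $B_n$ and whose orbits have fewer than $2n$ points.

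Put $\RR_n=\RR_\Lambda\vee\RR_{T_n}$ and $F_{1,n}=\{x\in F_1:(x,\psi x)\in\RR_n\}$. For each $x\in F_1$ there is a word $w$ with $\psi x=w(U)x$, and $w(T_n)\to w(U)$ for every $w$. Hence $\mu(F_1\setminus F_{1,n})\to0$. So $\mR(F_{1,n})\to\mR(F_1)>0$ and $\mR(B_n)\to0$ in $\mathrm L^1$, and the measure of the invariant set
$$X_n=\{x:\mR(B_n)(x)\leq\mR(F_{1,n})(x)\}$$
tends to $1$. Fix $n>4/\epsilon$ with $\mu(X_n)>1-\epsilon$, put $X'=X_n$, and choose an injection $\theta:B_n\cap X'\to F_{1,n}$ in $[[\RR]]$.

Outside $X'$, let $U'=U$. On $X'$, let $U'$ be obtained from $T_n$ by inserting $\theta b$ after $b$ and $\psi\theta b$ after $Ub$, for every $b\in B_n\cap X'$. Each cycle receives at most two points, so the orbits of $U'$ in $X'$ have at most $2n+1$ points. Moreover $d_u(U,U')\leq4\mu(B_n)<\epsilon$, and $U'$ fixes $F_0$ pointwise.

Finally, $\RR_\Lambda\vee\RR_{U'}$ contains $\RR_n$ on $X'$. For $b\in B_n\cap X'$, it therefore contains the three pairs $(b,\theta b)$, $(\theta b,\psi\theta b)$ and $(\psi\theta b,Ub)$. So it contains every edge of $U$, and $U'\in\Gen_1(\Lambda)$.
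\end{proof}

\section{From a generator of finite order to a dense subgroup}\label{secdense}

\subsection{Topological generators of prescribed prime orders}

The number $24$ below has no significance, except that it does not depend on the primes.

\begin{lem}\label{primes}
Let $\cS$ be an aperiodic hyperfinite pmp equivalence relation, and let $p_1,\dots,p_{24}$ be distinct odd primes. Then $[\cS]$ has topological generators $W_1,\dots,W_{24}$ with $W_i^{p_i}=1$.
\end{lem}
\begin{proof}
By Theorems \ref{hyp} and \ref{ryz}, $[\cS]$ is topologically generated by six involutions. Halving their fundamental domains, we get twelve involutions whose supports have $\cS$-conditional measure at most $1/2$. It suffices to show that such an involution $\iota$ lies in a group generated by a $p$-cycle and a $p'$-cycle of $[\cS]$, for any distinct odd primes $p$ and $p'$.

Put $n=p+p'-1$ and $m=4\lfloor n/4\rfloor\geq4$. Partition $\supp\iota$ into sets $L_1,\dots,L_m$ of equal conditional measure, with $\iota L_{2i-1}=L_{2i}$. As $n-m\leq3$, there is room outside $\supp\iota$ for further disjoint sets $L_{m+1},\dots,L_n$ of this same conditional measure. Choose bijections $\varphi_i:L_1\to L_i$ in $[[\cS]]$, with $\varphi_{2i}=\iota\varphi_{2i-1}$ for $2i\leq m$. The formula $\sigma\cdot\varphi_i(x)=\varphi_{\sigma(i)}(x)$ defines a morphism $\mathfrak S_n\to[\cS]$. It maps a product of $m/2$ transpositions, hence an even permutation, to $\iota$.

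Now the cycles $a=(1\,\cdots\,p)$ and $b=(p\,\cdots\,n)$, of lengths $p$ and $p'$, generate the alternating group. Indeed $aba\inv b\inv$ is a $3$-cycle with support $\{1,p,p+1\}$, and its conjugates by the powers of $a$ and of $b$ are $3$-cycles whose supports form a connected cover of $\{1,\dots,n\}$.
\end{proof}

\subsection{The construction}

\begin{prop}\label{construction}
Let $U\in\Gen_1(\Lambda)$ have finite order, and suppose that $\Fix U$ is a complete section. Then $U$ is a limit of elements of $\Top_1(\Lambda)$.
\end{prop}
\begin{proof}
Let $N$ be the order of $U$, let $F=\Fix U$, and fix $0<\epsilon<1/2$. We will modify $U$ on a set of measure at most $\epsilon$.

\begin{step}Two copies of a small set inside $F$.\end{step}

The set $F$ meets every class in infinitely many points, and $\la\Lambda,U\ra$ is transitive on the classes. By exhaustion, we get a countable partition of $X$ into non-null invariant sets $X_k$, words $w_k$, and complete sections $E_k$ of $X_k$, such that $E_k$ and $w_k(U)E_k$ are disjoint subsets of $F$.

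Let $P$ be the union of the $U$-orbits of the vertices of the paths read along $w_k$ from points of $E_k$, for all $k$. On $X_k$ we have $\mR(P)\leq N(|w_k|+1)\mR(E_k)$. Shrinking the sets $E_k$, we may thus assume that $\mR(P)\leq\epsilon/2$. We also fix a prime $q\geq2N+2$, and pairwise distinct primes $p_{k,i}>\max(q,24)$ for all $k$ and $0\leq i\leq24$.

\begin{step}Cycles which encode a small full group.\end{step}

Let $C_k\in[\RR]$ be a $p_{k,0}$-cycle with support $E_k$, and let $D_k\subseteq E_k$ meet each of its non-trivial orbits exactly once. The set $D=\bigcup_kD_k$ is a complete section. By Proposition \ref{dye}(c), there is an aperiodic hyperfinite relation $\cS\subseteq\RR_{\restriction D}$ with the same invariant sets as $\RR_{\restriction D}$. Lemma \ref{primes} provides topological generators $W_{k,1},\dots,W_{k,24}$ of $[\cS_{\restriction D_k}]$ with $W_{k,i}^{p_{k,i}}=1$. Define
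$$V_{k,0}=w_k(U)\,C_k\,w_k(U)\inv,\qquad V_{k,i}=C_k^i\,W_{k,i}\,C_k^{-i}\quad(1\leq i\leq24).$$
The support of $V_{k,0}$ is $w_k(U)E_k$, and for $i\geq1$ the support of $V_{k,i}$ is contained in $C_k^iD_k$. All these supports are therefore pairwise disjoint subsets of $(F\cap P)\setminus D$.

\begin{step}A cycle which samples every element of $\Lambda$.\end{step}

Write $\Lambda=\{\lambda_n:n\geq1\}$, allowing repetitions. Let $K_n(x)$ be the union of the $U$-orbits of $x$ and of $\lambda_nx$; it has at most $2N$ points. We choose complete sections $A_n$ by induction, so that the sets $K_n(x)$, $x\in A_n$, are pairwise disjoint, and so that their union $Z_n$ is disjoint from $Y_n=P\cup Z_1\cup\dots\cup Z_{n-1}$ and satisfies
$$\mR(Z_n)\leq 2^{-n}\mR(D)/q.$$
This is possible by Lemma \ref{windows}. Indeed $Y_n$ is $U$-invariant and $\mR(Y_n)\leq\epsilon<1/2$, so the complement of $Y_n\cup\lambda_n\inv Y_n$ is a complete section, and $K_n(x)$ misses $Y_n$ for every $x$ in this complement.

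Put $Z=\bigsqcup_nZ_n$ and $A=\bigsqcup_nA_n\subseteq Z$, so that $\mR(A)\leq\mR(Z)\leq\mR(D)/q$. Let $L\in[\cS]$ be a $q$-cycle with support $D$. There is an injection $\theta\in[[\RR]]$ from $A$ into a fundamental domain of $L_{\restriction D}$. For $x\in A_n$, put $m=q-|K_n(x)|\geq2$, and let $V$ permute cyclically the $q$ points
$$\theta x,\ L\theta x,\ \dots,\ L^{m-1}\theta x,\ \text{followed by the points of }K_n(x)\text{ in some Borel order}.$$
These sets of $q$ points are pairwise disjoint as $x$ varies in $A$. Extending by the identity, we get a $q$-cycle $V\in[\RR]$ with $Z\subseteq\supp V\subseteq Z\cup D$.

Let $U_0$ be equal to $U$ outside the $U$-invariant set $Z$, and to the identity on $Z$. We can now define
$$U'=U_0\,V\prod_{k}\prod_{i=0}^{24}V_{k,i},$$
a product of elements with pairwise disjoint supports. It agrees with $U$ outside $P\cup Z$, so $d_u(U,U')\leq\epsilon$. Every $U$-orbit is contained in a $U'$-orbit, so $\Gamma=\la\Lambda,U'\ra$ induces $\RR$. Let $G$ be the closure of $\Gamma$.

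\begin{step}The group $G$ contains $[\cS]$.\end{step}

The factors of $U'$ have pairwise coprime finite orders. Given one factor and finitely many others, the Chinese remainder theorem yields a power of $U'$ which agrees with the former on its support and is trivial on the supports of the latter. The measures of the supports are summable, so every factor belongs to $G$.

Since $P$ is $U$-invariant and misses $Z$, the element $w_k(U_0)\in G$ agrees with $w_k(U)$ on $E_k=\supp C_k$. Hence $C_k=w_k(U_0)\inv V_{k,0}\,w_k(U_0)$ belongs to $G$, and then so does $W_{k,i}=C_k^{-i}V_{k,i}C_k^i$. Thus $G$ contains every $[\cS_{\restriction D_k}]$, and therefore $[\cS]$.

\begin{step}The group $G$ is equal to $[\RR]$.\end{step}

Let $\cQ$ be the join of the relations $(\gamma\times\gamma)(\cS)$, $\gamma\in\Gamma$. It is preserved by the diagonal action of $\Gamma$, and $[\cQ]\subseteq G$ by Theorem \ref{kt}. We must show that $\cQ=\RR$. Let $\tilde D$ be the $\cQ$-saturation of $D$, and for $\gamma\in\Gamma$ put
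$$M_\gamma=\{x\in\tilde D:(x,\gamma x)\in\cQ\}.$$

\begin{claim}If $M_\gamma$ is a complete section for $\RR$, then $M_\gamma=\tilde D$.\end{claim}

Indeed, $M_\gamma$ is $\cQ$-invariant because $\gamma$ preserves $\cQ$. As every point of $M_\gamma$ is $\cQ$-related to a point of $D$, the set $M_\gamma\cap D$ is a complete section for $\RR_{\restriction D}$. It is also $\cS$-invariant, hence $\RR_{\restriction D}$-invariant. So it is equal to $D$, and the claim follows.

Now let $x\in A_n$. The points $\theta x$ and $U'\theta x=L\theta x$ are $\cS$-related. Applying the powers of $U'$, we see that the whole $U'$-orbit of $\theta x$ lies in a single $\cQ$-class. This orbit meets $D$ and contains $x$, $\lambda_nx$ and $U'x$. So both $M_{\lambda_n}$ and $M_{U'}$ contain the complete section $A_n$, and by the claim they are equal to $\tilde D$.

It follows that $\tilde D$ is $\Gamma$-invariant, and that each $\Gamma$-orbit in $\tilde D$ lies in a $\cQ$-class. Since $\Gamma$ induces $\RR$ and $\tilde D$ is a complete section, we conclude that $\tilde D=X$ and $\cQ=\RR$.
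\end{proof}

\section{Consequences}

\subsection{Computation of the relative topological rank}

For $g\in[\RR]$, the function $\bU\mapsto\mu(\{x:gx\in\la\Lambda,\bU\ra x\})$ is lower semicontinuous, being a supremum of continuous functions indexed by the finite sets of words. Letting $g$ range over a countable group inducing $\RR$, we see that $\Gen_r(\Lambda)$ is a $G_\delta$. Also, $\Top_r(\Lambda)$ is the intersection of the open sets
$$O_{g,\epsilon}=\{\bU:\ d_u(w(\bU),g)<\epsilon\text{ for some word }w\},$$
where $g$ ranges over a countable dense subset of $[\RR]$ and $\epsilon$ over the positive rationals. It is contained in $\Gen_r(\Lambda)$ because the full group of a subrelation is closed.

\begin{proof}[Proof of Theorem \ref{generic}]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is contained in Proposition \ref{nonfree}. Assume (1). The Polish space $\Gen_r(\Lambda)$ is non-empty by Proposition \ref{nonempty}. By the Baire category theorem, it remains to show that each $O_{g,\epsilon}\cap\Gen_r(\Lambda)$ is dense in it.

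Let $\bU\in\Gen_r(\Lambda)$. By Proposition \ref{nonfree}, it is non-free over $\Lambda$. We perturb it three times, each time by an arbitrarily small amount and within $\Gen_r(\Lambda)$. First, by Proposition \ref{fixed}, we may assume that $\Fix U_1$ is a complete section. Put $\Lambda'=\la\Lambda,U_2,\dots,U_r\ra$, so that $U_1\in\Gen_1(\Lambda')$. Next, by Proposition \ref{finiteorder}, we may assume in addition that $U_1$ has finite order on an invariant set $X'$ with $\mu(X\setminus X')<\epsilon/2$. Finally, Proposition \ref{construction} applied to $\RR_{\restriction X'}$ lets us modify $U_1$ on $X'$ so that the restriction of $\la\Lambda',U_1\ra$ to $X'$ is dense in $[\RR_{\restriction X'}]$. Some word then agrees with $g$ on $X'$ outside a set of measure less than $\epsilon/2$, so the resulting tuple belongs to $O_{g,\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
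Both sides of the formula are at least $1$, the left-hand side because $\Lambda$ is not dense. For every $r\geq1$, the left-hand side is at most $r$ iff $\Top_r(\Lambda)\neq\emptyset$, and the right-hand side is at most $r$ iff $\CCost(\RR\mid\RR_\Lambda)<r$. So Theorem \ref{generic} gives the result.
\end{proof}

\subsection{Generic closed subgroups are full groups}

\begin{proof}[Proof of Theorem \ref{full}]
Note that $\RR$ is aperiodic, since it contains $\RR_\Lambda$.

(1) Let $\mathcal F$ be the set under consideration. We first check that it is a $G_\delta$; this will not use the assumption on $\Lambda$. Consider the following open conditions on $\bU$, indexed by an element $g$ of a countable dense subset of $[\RR]$, a finite set of words $W$ and an integer $k\geq1$: there is a word $w$ such that
$$\mu(\{x:\ gx\in W(\bU)x\text{ and }w(\bU)x\neq gx\})<1/k.$$
Put $\RR'=\RR_{\la\Lambda,\bU\ra}$. By Proposition \ref{dye}(b), the restriction of $g$ to $\{x:gx\in W(\bU)x\}$ extends to an element of $[\RR']$. So every $\bU\in\mathcal F$ satisfies all these conditions. Conversely, suppose that they all hold, and let $h\in[\RR']$ and $k\geq1$. Choose $W$ such that $hx\in W(\bU)x$ outside a set of measure $1/k$, and $g$ with $d_u(g,h)<1/k$. The corresponding word $w$ satisfies $d_u(w(\bU),h)<3/k$. So $\bU\in\mathcal F$.

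To prove density, let $\bU\in[\RR]^r$ and let $B$ be a complete section for $\RR_\Lambda$ of small measure. Replace $U_1$ by its first return map on $X\setminus B$, extended by the identity on $B$. This changes $U_1$ on a set of measure at most $2\mu(B)$. The new tuple generates, together with $\Lambda$, an aperiodic relation $\RR'$, and it has a loop in every $\RR'$-class. By Proposition \ref{nonfree} and Theorem \ref{generic}, both applied to $\RR'$, it is a limit of tuples which generate together with $\Lambda$ a dense subgroup of $[\RR']$. These tuples belong to $\mathcal F$.

(2) If $\Top_r(\Lambda)$ is dense, it contains tuples with arbitrarily small supports, so the relative cost vanishes. Conversely, suppose that it vanishes. By Theorem \ref{generic}, it suffices to show that $\Gen_r(\Lambda)$ is dense. Let $\bU\in[\RR]^r$, and let $B',B''$ be disjoint complete sections for $\RR_\Lambda$ whose union $B$ has small measure. Choose $T\in[\RR_{\restriction B'}]$ with the same invariant sets as $\RR_{\restriction B'}$. Then $\RR_\Lambda\vee\RR_T$ has the same invariant sets as $\RR$. There is a graphing $\Phi$ with $\RR_\Lambda\vee\RR_\Phi=\RR$ and $\CCost(\Phi)<\mR(B'')$. So Lemma \ref{transport} yields $W$ supported in $B''$ such that $\la\Lambda,T,W\ra$ induces $\RR$. Replacing $U_1$ by its first return map on $X\setminus B$, extended by $TW$ on $B$, gives an element of $\Gen_r(\Lambda)$ close to $\bU$.
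\end{proof}

\begin{cor}\label{ht}
Let $r\geq2$. A generic tuple in the lean aperiodic model of $\RR$ generates a dense subgroup of the full group of its orbit equivalence relation. In particular, it acts highly transitively on almost every orbit.
\end{cor}
\begin{proof}
The first condition is $G_\delta$ by the proof above, applied to the trivial subgroup. By Theorem \ref{full}(1) applied to $\Lambda=\la U_1\ra$, it is dense in each slice where the aperiodic element $U_1$ is fixed. Finally, a countable dense subgroup of a full group is highly transitive on almost every class \cite[Prop.~1.19]{EG}.
\end{proof}

\section{Free products in full groups}

We prove the first part of Theorem \ref{free} under the following weaker assumption on $\Lambda$.
\begin{quote}
$(*)$\quad For every finite subset of $\Lambda\setminus\{1\}$, there is a non-null invariant set in which each of its elements acts non-trivially on almost every class.
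\end{quote}
This is clear if $\RR$ is ergodic or if $\Lambda$ is trivial. If $\Lambda=\la T\ra$ is infinite cyclic, the saturation of $\supp T^{k_1\cdots k_n}$ works for $\{T^{k_1},\dots,T^{k_n}\}$. Some assumption is needed: if two elements of $\Lambda$ are supported in disjoint invariant sets, each of them commutes with all the conjugates of the other.

\begin{proof}[Proof of Theorem \ref{free}]
By Proposition \ref{nonfree}, every $\bU\in\Gen_r(\Lambda)$ is non-free over $\Lambda$, so Lemmas \ref{switch} and \ref{pattern} apply to it.

(1) In view of Theorem \ref{generic}, it suffices to show that for each non-trivial $w\in\Lambda*\F_r$, the open condition $w(\bU)\neq1$ is dense in $\Gen_r(\Lambda)$. We may assume that $w\notin\Lambda$, and write
$$w=\lambda_nu_{i_n}^{e_n}\lambda_{n-1}\cdots\lambda_1u_{i_1}^{e_1}\lambda_0,\qquad n\geq1,\quad e_k=\pm1,\quad\lambda_k\in\Lambda,$$
where $\lambda_k\neq1$ whenever $i_{k+1}=i_k$ and $e_{k+1}=-e_k$. Let $X_0$ be given by $(*)$ for the non-trivial $\lambda_k$.

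Fix $\bU\in\Gen_r(\Lambda)$ and a class $\Omega\subseteq X_0$ with a spare label $j$. Each non-trivial $\lambda_k$ moves infinitely many points of $\Omega$. So there are $y_0,\dots,y_n\in\Omega$ such that the sets $\{y_k,\lambda_ky_k\}$ are pairwise disjoint, and $\lambda_ky_k\neq y_k$ whenever $\lambda_k\neq1$. Since $w$ is reduced, the requirements
$$v_{i_k}^{e_k}(\lambda_{k-1}y_{k-1})=y_k\qquad(1\leq k\leq n)$$
define partial injections. Extend them to a surgery $\bv$, and let $P$ be the set of the $n$ prescribed edges. These edges form disjoint segments, so every $v_j$-orbit contains a point $b$ with $(b,j)\notin P$. Lemma \ref{switch} gives a transitive surgery $\bv'$ with $w(\bv')y_0=\lambda_ny_n\neq y_0$. We conclude by Lemma \ref{pattern}, applied to the pattern $(\emptyset,\{w\})$.

(2) For an infinite index subgroup $H\leq\F_r$ and $n\geq1$, consider the pattern $(I,O)$ where $I$ and $O$ consist of the elements of length at most $n$ which are, respectively, in $H$ and outside $H$. There are countably many such patterns, and a tuple in $\Gen_r(\Lambda)$ is totipotent iff each of them is realized in almost every class. This is a $G_\delta$ condition, because the set of points realizing a pattern depends continuously on the tuple, and the measure of its saturation is lower semicontinuous. So it suffices to check the hypothesis of Lemma \ref{pattern}.

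Let $B$ be the ball of radius $n$ around the base point in the Schreier graph of $\F_r/H$, with all the edges between its vertices. As $\F_r/H$ is infinite, some vertex $z\in B$ has no outgoing edge in $B$ with some label $i$. Add a new vertex $z'$, and an edge labelled $i$ from $z$ to $z'$. Copy this finite connected graph into a class $\Omega$, extend it to a surgery, and let $P$ be the set of its edges. One orbit contains the whole graph, hence the point $z'$, which is the source of no edge in $P$. The other orbits contain no edge of $P$. By Lemma \ref{switch}, there is a transitive surgery which keeps these edges, and the base point realizes the pattern for it.
\end{proof}

We can finally prove the result on one prescribed generator.

\begin{proof}[Proof of Corollary \ref{one}]
The criterion follows from Theorem \ref{generic} for $\Lambda=\la T\ra$ and from Lemma \ref{cyclic}.

For (1), write $t([\RR])=r+1$. Since $\CCost(\RR)\geq1$ by aperiodicity, Theorem \ref{main} gives $r\geq1$ and $\CCost(\RR)<r+1$. The criterion applies because $h_T=0$ when $T$ is aperiodic.

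In (2) we have $\CCost(\RR)=1$, so $\CCost(\RR\mid\RR_T)=0$ by Lemma \ref{cyclic}. By Theorem \ref{full}(2), the set $\Gen_1(\la T\ra)$ is a dense $G_\delta$ in $[\RR]$, and Theorem \ref{free}(1) gives the conclusion.

In (3), the criterion for $r=1$ reads $\Cost(\RR)+\int h_T<2$. Now $\int h_T<1$ for every non-trivial $T$, and $\int h_T$ is arbitrarily close to $1$ when $T$ has small support. So the criterion holds for all non-trivial $T$ iff $\Cost(\RR)=1$.
\end{proof}

\begin{thebibliography}{CGLM23}

\bibitem[Bow15]{Bow} L.~Bowen. Invariant random subgroups of the free group. \emph{Groups Geom. Dyn.} 9 (2015), 891--916.

\bibitem[CGLM23]{CGLM} A.~Carderi, D.~Gaboriau and F.~Le~Maître. On dense totipotent free subgroups in full groups. \emph{Geom. Topol.} 27 (2023), 2297--2318.

\bibitem[Dye59]{Dye} H.~A.~Dye. On groups of measure preserving transformations. I. \emph{Amer. J. Math.} 81 (1959), 119--159.

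\bibitem[EG16]{EG} A.~Eisenmann and Y.~Glasner. Generic IRS in free groups, after Bowen. \emph{Proc. Amer. Math. Soc.} 144 (2016), 4231--4246.

\bibitem[Gab00]{Gab} D.~Gaboriau. Coût des relations d'équivalence et des groupes. \emph{Invent. Math.} 139 (2000), 41--98.

\bibitem[GHL25]{GHL} Y.~Glasner, T.~Hartnick and W.~Lederle. Elementwise conservative actions and new constructions of boomerang subgroups. arXiv:2512.20596.

\bibitem[GK00]{GK} R.~M.~Guralnick and W.~M.~Kantor. Probabilistic generation of finite simple groups. \emph{J. Algebra} 234 (2000), 743--792.

\bibitem[KT10]{KT} J.~Kittrell and T.~Tsankov. Topological properties of full groups. \emph{Ergodic Theory Dynam. Systems} 30 (2010), 525--545.

\bibitem[LM14]{LM14} F.~Le~Maître. The number of topological generators for full groups of ergodic equivalence relations. \emph{Invent. Math.} 198 (2014), 261--268.

\bibitem[LM16]{LM16} F.~Le~Maître. On full groups of non-ergodic probability-measure-preserving equivalence relations. \emph{Ergodic Theory Dynam. Systems} 36 (2016), 2218--2245. Numbering as in arXiv:1405.4745.

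\bibitem[LM18]{LM18} F.~Le~Maître. Highly faithful actions and dense free subgroups in full groups. \emph{Groups Geom. Dyn.} 12 (2018), 207--230.

\bibitem[Lev95]{Lev} G.~Levitt. On the cost of generating an equivalence relation. \emph{Ergodic Theory Dynam. Systems} 15 (1995), 1173--1181.

\bibitem[Mar16]{Mar} A.~S.~Marks. Topological generators for full groups of hyperfinite pmp equivalence relations. arXiv:1606.08080.

\bibitem[Mat13]{Mat} H.~Matui. Some remarks on topological full groups of Cantor minimal systems II. \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1542--1549.

\bibitem[Ryz93]{Ryz} V.~V.~Ryzhikov. Factorization of an automorphism of a full Boolean algebra into the product of three involutions. \emph{Mat. Zametki} 54 (1993), 79--84.

\end{thebibliography}

\end{document}
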